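# Waring's problem in p-adic groups: sharp exponents, uniformly in the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Gelander, Kassabov and Shalev proved that, for a fixed simply connected group $G$, fixed non-trivial words and all large $p$, every element of $G(\mathbb Z_p)$ is a product of three word values. We prove this for simple $G$ of good reduction assuming only that $|G(\mathbb F_p)|$ is large in terms of the words. In particular it holds for every prime once the rank is large. We also show that two values of a word suffice modulo the centre, for all $p$ beyond a bound depending only on the word. Both exponents are best possible, and both results hold over every Henselian local ring with finite residue field.

## 1. Introduction

A word is an element $w$ of the free group $F$ on $x_1,\dots,x_d$. For a group $H$, let $w(H)$ be the image of the word map $H^d\to H$.

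### Known results

Let $G$ be a semisimple simply connected group over $\mathbb Q$, and let $w_1,w_2,w_3\ne1$. Avni, Gelander, Kassabov and Shalev [AGKS, Theorems 2.3 and 2.4] proved that
$$w_1(G(\mathbb Z_p))\,w_2(G(\mathbb Z_p))\,w_3(G(\mathbb Z_p))=G(\mathbb Z_p)$$
when $p$ is large in terms of the words **and of $G$**. They also showed that two words suffice for elements that are non-central modulo $p$. The latter result says nothing about the first congruence subgroup.

The best bound I know that is uniform in the rank is due to Avni and Meiri [AM, Lemma 4.5]. For $n\ge n(w)$ and all $p$, every element of $\mathrm{SL}_n(\mathbb Z_p)$ is a product of **seven** values of $w^{\pm1}$.

For finite groups the sharp exponents are known. Two words suffice in large finite simple groups, and three in large finite quasisimple groups (Larsen, Shalev and Tiep [LST1, LST2]). Two suffice for the non-central elements of large finite quasisimple groups (Guralnick and Tiep [GT]). We prove analogues of these three theorems over local rings.

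### New results

Throughout, $O$ is a Henselian local ring with finite residue field $k=\mathbb F_q$ of characteristic $p$. Examples are $\mathbb Z_p$, its finite extensions, and $\mathbb F_q[[t]]$. We let $G$ be a simply connected semisimple group scheme over $O$, not necessarily split, whose absolute root system is irreducible of rank $r$. Let $Z$ be its centre, and put
$$G^1(O)=\ker\big(G(O)\to G(k)\big),\qquad \Gamma=G(O)/Z(O).$$
**The constants in the following theorems depend only on the words.**

**Theorem A.** *Let $w_1,w_2,w_3\neq1$. There is $N$ such that, whenever $|G(k)|\ge N$:*

1. *$w_1(G(O))\,w_2(G(O))$ contains every element whose image in $G(k)$ is non-central;*
2. *$w_1(G(O))\,w_2(G(O))\,w_3(G(O))=G(O)$.*

**Theorem B.** *Let $w\ne1$. There is $p_0$ such that, whenever $p\ge p_0$, the set $w(G(O))$ contains a coset of $G^1(O)$, the set $w(G(O))^2$ contains $G^1(O)$, and*
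$$w(\Gamma)^2=\Gamma .$$

**Theorem C.** *Let $w_1,w_2\ne1$. There are $p_0,r_0$ with the following property. Suppose that $p\ge p_0$, and that either $r\ge r_0$, or $G$ is split and $O$ is a complete discrete valuation ring. Then*
$$w_1(\Gamma)\,w_2(\Gamma)=\Gamma.$$

Theorem A removes the dependence on $G$ from [AGKS], and it includes small primes and rings of positive characteristic. Taking the product over all primes, it shows that three words cover $G(\widehat{\mathbb Z})$ for every simply connected Chevalley group of large rank. For $\mathrm{SL}_n$ this lowers the seven of [AM] to three.

Theorems B and C lower three to two modulo the centre. For example, $w_1(\mathrm{PSL}_n(\mathbb Z_p))\,w_2(\mathrm{PSL}_n(\mathbb Z_p))=\mathrm{PSL}_n(\mathbb Z_p)$ for all $n\ge2$ and all $p\ge p_0(w_1,w_2)$, even when $p\mid n$. I do not know whether the extra hypothesis in Theorem C is needed when $r<r_0$ and $w_1\neq w_2$.

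An arbitrary simply connected semisimple $O$-group is a product of Weil restrictions of groups as above, taken from finite étale local extensions of $O$. So Theorem B, and Theorem A(2) for $q\ge N$, hold for all such groups.

### Sharpness

* Three cannot be replaced by two in Theorem A(2). For $p\equiv\pm3\pmod 8$, the matrix $-I$ is not a product of two fourth powers in $\mathrm{SL}_2(\mathbb F_p)$ [LST2].
* Two cannot be replaced by one in Theorem B. The group $\Gamma$ has a finite quotient of even order, on which squaring is not onto.
* In Theorem B it is not enough that $|G(k)|$ be large. Let $G=\mathrm{SL}_3$ and $w=x^9$, and let $O$ be any unramified extension of $\mathbb Z_3$, so that $Z(O)=1$. Every ninth power in $\mathrm{SL}_3(O/9O)$ has order prime to $3$. Two elements whose product is central commute. Hence the central element $4I$, of order $3$, is not a product of two ninth powers, and neither is any lift of it.

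### Methods

For Theorem A we find two conjugacy classes of word values in $G(k)$ whose product contains all non-central elements, and for which every factorization lifts to $O$. Pairs of tori with few common characters go back to [MSW, LST1], and finding word values in field extension subgroups goes back to [LS, LST1]. The lifting criterion is a variant of [AGKS, Proposition 3.1] and [AM, Lemma 4.4]. Here a single condition on the Weyl group controls both the characters and the lifting.

For Theorem B we construct a smooth $k$-point of the word map in every large classical group, starting from one three-dimensional representation and one cocycle. The bounded rank case of Theorem C adapts the Gauss decomposition method of [EG] to congruence subgroups, and uses a principal $\mathrm{SL}_2$ as in [HLS].

## 2. Preliminaries

Let $\mathfrak g$ be the Lie algebra of $G_k$. We use the Lang–Weil estimates, the standard structure theory of reductive groups, and the following results.

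**(T1)** [B] A non-trivial word map on a connected semisimple group is dominant. In characteristic zero it is therefore smooth on a dense open set.

**(T2)** [LST1, Corollary 5.3.3] Given $w\ne1$ and a bound on the rank, there is $\delta>0$ such that
$$|S(E)\cap w(H(E))|\ge\delta|S(E)|$$
for every simply connected simple group $H$ of bounded rank over a finite field $E$, and every maximal $E$-torus $S$ of $H$.

**(T3)** [LT, Theorem A] There is an absolute $c>0$ such that $|\chi(g)|\le\chi(1)^{1-c\log|g^H|/\log|H|}$ for all finite quasisimple groups $H$ of Lie type, all irreducible characters $\chi$ and all $g\in H$.

By [LaSe], the non-trivial character degrees of a quasisimple $G(k)$ are at least an absolute constant times $q^r$. Hence so are its non-central class sizes. Also $|G(k)|\le q^{4r^2}$. So there is an absolute $c_0>0$ such that, for $|G(k)|$ large and $g$ non-central,
$$|\chi(g)|/\chi(1)\le\chi(1)^{-c_0/r}.\tag{2.1}$$

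**(T4)** [DL, 6.8 and 7.6.2], [DM, Chapters 13–14] If $s\in T(k)$ is regular, where $T$ is a maximal $k$-torus, then
$$\chi(s)=\sum_\theta\langle\chi,R_T\theta\rangle\,\theta(s).$$
If $R_{T_1}\theta_1$ and $R_{T_2}\theta_2$ have a common constituent, the corresponding semisimple elements of the dual group $G^*(k)$ are $G^*(k)$-conjugate. The unipotent characters are those attached to the identity element. They satisfy
$$\sum_{\chi\text{ unipotent}}|\chi(s)|^2=\langle R_T1,R_T1\rangle=|(N_G(T)/T)(k)|.$$

Two further facts about unipotent characters are stated in Section 4.

**Lemma 2.1.**

(a) *Suppose that $w_1$ is smooth at $x\in G(k)^d$, that is, its differential is onto. Then $w_1(G(O))$ contains every lift of $s=w_1(x)$. If also $s^{-1}\in w_2(G(k))$, then $G^1(O)\subseteq w_1(G(O))w_2(G(O))$.*

(b) *Suppose that $s_1\in w_1(G(k))$ and $s_2\in w_2(G(k))$ have no common non-zero fixed vector in $\mathfrak g^*$. Then every lift of $s_1s_2$ lies in $w_1(G(O))w_2(G(O))$.*

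*Proof.* Reduction $G(O)\to G(k)$ is onto, so word values lift to word values.

The first claim of (a) is Hensel's lemma. For the second, lift $s^{-1}$ to $b\in w_2(G(O))$ and write $g\in G^1(O)$ as $(gb^{-1})b$.

For (b), lift $s_i$ to $a_i\in w_i(G(O))$ and consider the map $(x,y)\mapsto xa_1x^{-1}ya_2y^{-1}$. Over $k$, its differential at $(1,1)$ is
$$(X,Y)\mapsto(1-\operatorname{Ad}s_1)X+\operatorname{Ad}s_1\,(1-\operatorname{Ad}s_2)Y.$$
A functional that vanishes on the image is fixed by $s_1$, and then by $s_2$. So the differential is onto, and Hensel's lemma applies. ∎

## 3. Transversal tori

In this section we work over $k$. Let $\Phi$ be the root system, $W$ the Weyl group, and $\sigma$ the diagram automorphism induced by Frobenius. The action of Frobenius on the characters of a maximal $k$-torus defines a $W$-conjugacy class in $W\sigma$, called the *type* of the torus. Every class occurs. A torus $T$ of type $\tau$ has $|(N_G(T)/T)(k)|=|C_W(\tau)|$. The type of a regular semisimple element is the type of its centralizer.

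A *subsystem* is a possibly empty subset $\Psi\subseteq\Phi$ that is stable under its own reflections. These reflections generate the group $W(\Psi)$.

**Definition.** Two types are *transversal* if the following holds for all representatives $\tau_1,\tau_2$ of them. Whenever $\Psi$ is a $\tau_1$-stable subsystem with $\tau_2\in W(\Psi)\tau_1$, the coroots of $\Psi$ generate the coroot lattice $Q^\vee$.

**Lemma 3.1.** *Let $s_1,s_2\in G(k)$ be regular semisimple elements of transversal types. Then:*

(a) *they have no common non-zero fixed vector in $\mathfrak g^*$;*

(b) *every irreducible character $\chi$ with $\chi(s_1)\chi(s_2)\ne0$ is unipotent.*

*Proof.* Suppose that two maximal $k$-tori $T_1,T_2$ lie in a connected $k$-subgroup $H$. Then $T_2=hT_1h^{-1}$ for some $h\in H(\bar k)$, and $h^{-1}\mathrm{Fr}(h)\in N_H(T_1)$. So their types have representatives that differ by an element of the Weyl group of $H$. We use this remark in both parts.

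(a) Let $T_i$ be the centralizer of $s_i$, and let $\xi\in\mathfrak g^*(k)$ be fixed by $s_1$ and $s_2$. No root is trivial on $s_i$, so $T_i$ fixes $\xi$. In particular $\xi$ vanishes on the root spaces of $T_1$.

Let $H$ be the identity component of the reduced stabilizer of $\xi$. It contains $T_1$ and $T_2$. Its Weyl group is $W(\Psi)$, where $\Psi$ is the set of roots $\alpha$ of $T_1$ such that both root groups $U_{\pm\alpha}$ lie in $H$. By transversality, $\Psi^\vee$ generates $Q^\vee$. Since $G$ is simply connected, the vectors $h_\alpha=d\alpha^\vee(1)$ with $\alpha\in\Psi$ span $\operatorname{Lie}T_1$ over $\bar k$.

For $\alpha\in\Psi$, apply $\xi$ to the identity
$$\operatorname{Ad}(u_\alpha(1))e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha .$$
This gives $\xi(h_\alpha)=0$. Hence $\xi=0$.

(b) By (T4), suitable $G^*(k)$-conjugates of the dual tori $T_1^*,T_2^*$ contain the element $s^*$ attached to $\chi$. Apply the remark to the connected centralizer of $s^*$. Its roots are the elements of $\Phi^\vee$ that are trivial on $s^*$. By transversality they generate $Q^\vee$, which is the character lattice of a maximal torus of the adjoint group $G^*$. So $s^*=1$. ∎

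For $\Phi=A_{n-1},B_n,C_n,D_n$, excluding ${}^3D_4$, use the standard coordinates $\varepsilon_1,\dots,\varepsilon_n$. In type $A$, the coset $W\sigma$ is $S_n$ or $-S_n$. In the other types it consists of signed permutations, and each cycle has a sign. Cycle lengths always refer to the underlying permutation of $\{1,\dots,n\}$.

**Lemma 3.2.** *In these groups, two types $\tau_1,\tau_2$ are transversal if the following conditions hold.*

1. *No integer strictly between $0$ and $n$ is the size of both a union of cycles of $\tau_1$ and a union of cycles of $\tau_2$. The cycle lengths of $\tau_1$ and $\tau_2$ together have greatest common divisor $1$.*
2. *In types $B,C,D$, the element $\tau_1$ has a negative cycle of even length.*
3. *In types $B,C$, the product of the signs of the cycles is different for $\tau_1$ and $\tau_2$.*

*Proof.* Let $\Psi$ be as in the definition. Join $i$ to $j$ if $\Psi$ contains one of the roots $\pm\varepsilon_i\pm\varepsilon_j$. The group $W(\Psi)$ preserves each component of this graph, so $\tau_1$ and $\tau_2$ induce the same permutation of the components. By the first part of (1), this permutation is transitive. The number of components therefore divides every cycle length, and so the graph is connected.

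Choose a spanning tree, and change signs of coordinates if necessary. Then $\Psi$ contains $A_{n-1}=\{\varepsilon_i-\varepsilon_j\}$. This finishes type $A$.

In the other types it follows that $\Psi$ is $A_{n-1}$, $D_n$ or $\Phi$. If $\Psi=A_{n-1}$, then $\tau_1$ preserves the line through $\sum\varepsilon_i$, so $\tau_1\in\pm S_n$. All its cycles of even length are then positive, contrary to (2). The case $\Psi=D_n\ne\Phi$ contradicts (3). ∎

**Lemma 3.3.** *Every $G$ has a pair of transversal types.*

*Proof.* Suppose first that $W\sigma$ contains $\epsilon=1$ or $\epsilon=-1$. Take $\tau_1=\epsilon$ and $\tau_2=\epsilon c$, where $c$ is a Coxeter element. Let $P^\vee$ be the coweight lattice. Applying $1-c$ to the fundamental coweights gives a unitriangular matrix in the simple coroots, so $(1-c)P^\vee=Q^\vee$. The same then holds for every conjugate of $c$. On the other hand, $(1-u)P^\vee\subseteq\mathbb Z\Psi^\vee$ for all $u\in W(\Psi)$. This proves transversality.

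Only ${}^2D_n$ with $n$ even, and ${}^3D_4$, remain. For ${}^2D_n$, apply Lemma 3.2 to a negative $n$-cycle and a single sign change.

For ${}^3D_4$, take $\tau_1$ with characteristic polynomial $x^4-x^2+1$, and take $\tau_2$ in any other class. Then $\Psi$ is non-empty. It has rank $4$ because the polynomial is irreducible, so it is $4A_1$ or $D_4$. Every $\tau_1$-orbit of roots has size $12$, which excludes $4A_1$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *If $|G(k)|$ is large in terms of $w_1,w_2$, there are regular semisimple elements $s_i\in w_i(G(k))$ of transversal types such that the product of their conjugacy classes contains every non-central element of $G(k)$.*

This implies Theorem A. Indeed, Lemma 3.1(a) applies to any conjugates of $s_1$ and $s_2$, so Lemma 2.1(b) gives part (1). For part (2), take $g\in G(O)$ and choose $h\in w_3(G(O))$ such that $gh^{-1}$ has non-central reduction. If $g$ has non-central reduction, take $h=1$. Otherwise lift a non-central value of $w_3$, which exists by the proposition applied to $w_3$. Now apply part (1) to $gh^{-1}$.

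We turn to the proposition. By Frobenius's formula, $g$ lies in the product of the classes of $s_1$ and $s_2$ if
$$\sum_\chi\frac{\chi(s_1)\chi(s_2)\overline{\chi(g)}}{\chi(1)}\neq0 .$$
Suppose that $s_1,s_2$ have transversal types $\tau_1,\tau_2$. Let $D$ be the least degree of a non-trivial unipotent character that vanishes at neither element. By Lemma 3.1(b), (2.1), (T4) and the Cauchy–Schwarz inequality, it is enough to have
$$\big(|C_W(\tau_1)|\,|C_W(\tau_2)|\big)^{1/2}\,D^{-c_0/r}<1.\tag{4.1}$$
It suffices to treat bounded rank with $q$ large, and large rank with $q$ arbitrary.

### Bounded rank

Take tori $T_1,T_2$ of the types given by Lemma 3.3. Each has $O(q^{r-1})$ non-regular $k$-points. So by (T2), for large $q$, the group $T_i(k)$ contains a regular value of $w_i$. The order of $W$ is bounded and $D\to\infty$ with $q$, so (4.1) holds.

### Large rank

Now $\Phi$ is $A_{n-1}$, $B_n$, $C_n$ or $D_n$ with $n$ large. All estimates below are uniform in $q$.

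**Step 1: the tori.** Put $\nu=1$ in types $A,D$, and $\nu=0$ in types $B,C$. By the Chinese remainder theorem there is an integer $a\in[n/3,\,n/3+420]$ such that
$$a,\qquad b=n-a,\qquad a'=a+1,\qquad b'=b-1-\nu$$
are divisible by $3,4,5,7$ respectively. For large $n$ all four numbers lie in $[n/3,2n/3]$. We call cycles of these lengths *long*.

Let $\tau_1$ have cycles of lengths $a,b$. Let $\tau_2$ have cycles of lengths $a',b'$, together with a cycle of length $1$ if $\nu=1$. In types $B,C,D$, make the $b$-cycle negative. Choose the other signs so that $\tau_1,\tau_2\in W\sigma$ and condition (3) of Lemma 3.2 holds.

For large $n$, Lemma 3.2 shows that the two types are transversal. Also $|C_W(\tau_i)|\le8n^2$.

**Step 2: regular word values.** Let $T$ have type $\tau\in\{\tau_1,\tau_2\}$, and let $w\ne1$. We show that $T(k)$ contains a regular value of $w$ when $n$ is large.

Let $I\subset\{1,\dots,n\}$ be a long cycle, of length $\ell=cm$ with $c\in\{3,4,5,7\}$. The orbits of $\tau^m$ divide $I$ into $m$ blocks of size $c$. Take all roots supported in a single block, omitting the short roots in type $B$. They form a closed subsystem with $m$ components, each of type $A_{c-1}$, $C_c$ or $D_c$. The components are permuted cyclically by $\tau$.

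The simply connected cover of the corresponding semisimple subgroup is therefore $\operatorname{Res}_{E/k}H$, where $E=\mathbb F_{q^m}$ and $H$ is simple of rank $c-1$ or $c$. The preimage of $T$ is $\operatorname{Res}_{E/k}S$ for a maximal torus $S$ of $H$.

Fix $i\in I$. For $s\in S(E)$, put $\lambda=\varepsilon_i(s)$. Then $\varepsilon_j(s)=1$ for $j\notin I$. Up to inversion, the values $\varepsilon_j(s)$ for $j\in I$ are the $\lambda^{q^h}$ with $0\le h<\ell$, and $\lambda^{q^\ell}=\lambda^{\pm1}$.

The map $s\mapsto\lambda$ has kernel of order at most $2$, since the natural representation of $H$ does. By (T2), the values of $w$ in $S(E)$ give at least
$$\tfrac12\delta\,(q^m-1)^{c-1}\ge2^{-7}\delta\, q^{2\ell/3}$$
values of $\lambda$.

Only $O(q^{\ell/2})$ elements $\lambda$ satisfy $\lambda^2=1$, or $\lambda^{q^h}=\lambda^{\pm1}$ for some $1\le h\le\ell/2$. For any other $\lambda$, the $2\ell$ elements $\varepsilon_j(s)^{\pm1}$ with $j\in I$ are distinct. Since $\ell\ge n/3$, we can choose such a word value for the first long cycle. We can do the same for the second long cycle while also avoiding the at most $2n$ elements already used.

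The subgroups attached to the two cycles commute. So the product of the two chosen elements is a value of $w$ in $T(k)$, and by construction no root is trivial on it.

This gives regular elements $s_i\in w_i(G(k))$ of type $\tau_i$. We now show that
$$D\ge q^{n^2/25}\tag{4.2}$$
for large $n$. The left side of (4.1) is then at most $8n^2\,2^{-c_0n/25}$, which finishes the proof.

**Step 3: characters of high level have large degree.** We use the labelling of unipotent characters in [C, §13.8]. Estimates of a similar kind appear in [LTT, §9].

In types $B,C,D$ the label is a *symbol*: an unordered pair of finite sets of non-negative integers, called its rows. In type $A$ the label is a partition, which we encode by a $\beta$-set and regard as a symbol with one row.

List the entries with multiplicity as $z_1\le\dots\le z_M$. Here $M$ is odd in types $B,C$ and even in type $D$. Put
$$z_i^0=\begin{cases}i-1&\text{in type }A,\\ \lfloor (i-1)/2\rfloor&\text{otherwise,}\end{cases}\qquad \mu_i=z_i-z_i^0\ge0 .$$
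The *rank* of the symbol is $\sum\mu_i$. It equals $n$ for characters of $G(k)$. Define the *level* to be $j=\sum_{i<M}\mu_i$. The only character of level $0$ is the trivial one. Since the entries within a row are distinct, $\mu_i\le\mu_M+1$ for all $i$.

By the degree formulas in [C, §13.8], $\chi(1)$ is the value at $q$ of a polynomial $2^{-h}x^eP(x)$. Here $h\le n$, and $P$ is a product of cyclotomic polynomials that divides the order polynomial of $G$. The same formulas show that the degree of $x^eP(x)$ is
$$A=C+\sum_i(i-1)z_i-\kappa\sum_iz_i(z_i+1),$$
where $\kappa=\frac12$ in type $A$, $\kappa=1$ otherwise, and $C$ depends only on $\Phi$ and $M$.

Substitute $z_i=z_i^0+\mu_i$, and use $A=0$ for the trivial character. In type $A$ this gives $A=\frac12(n^2-\sum\mu_i^2)$. In the other types it gives
$$A=C'-\sum_i\mu_i^2-\sum_{i\text{ odd}}\mu_i,$$
with $C'=n^2+n$ in types $B,C$ and $C'=n^2$ in type $D$. Since $\sum\mu_i^2\le n(n-j+1)$, we get $A\ge n(j-2)/2$ in every case.

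The order polynomial has $O(n\log n)$ cyclotomic factors. A cyclotomic polynomial of degree $f$ has value at least $q^f\prod_{i\ge1}(1-2^{-i})>q^f/4$ at $q$. Hence $\chi(1)\ge q^{A-O(n\log n)}$. So for large $n$, every character of level $j\ge n/10$ has degree at least $q^{n^2/25}$.

**Step 4: non-trivial characters of low level vanish at $s_1$ or $s_2$.** We use the following consequence of the Murnaghan–Nakayama rule. In type $A$ this is the rule for $S_n$; for the other types see [LM, §3].

> Suppose that a unipotent character is non-zero at a regular semisimple element of type $\tau$. Then one can perform on its symbol one move for each cycle of $\tau$, in any prescribed order. The move for a cycle of length $\ell$ lowers one entry by $\ell$. The entry changes row exactly when the type is $B$, $C$ or $D$ and the cycle is negative. After every move, the entries in each row must be distinct and non-negative.

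Symbols of positive rank with two equal rows need separate treatment in type $D$, but none occurs below.

Let $\chi$ have level $0<j<n/10$, and suppose that $\chi(s_1)\chi(s_2)\ne0$. For each $s_i$, perform the two long moves first. We claim that both act on the entry $z_M$.

A move of length $\ell$ on another entry leaves a symbol of rank $n-\ell$ whose largest entry is still $z_M$. This forces $n-\ell\ge\mu_M=n-j$, which is false. So the first move lowers $z_M$. Since $n-\ell>2j$, we have
$$z_M-\ell=z_M^0+n-j-\ell>z_M^0+j\ge z_{M-1}.$$
Thus the lowered entry is still the largest, and the level is still $j$. The same argument applies to the second move, which proves the claim.

Let $R$ be the multiset $\{z_1,\dots,z_{M-1}\}$, and put $y=z_M-n=z_M^0-j$. The moves for $s_1$ end at a symbol of rank zero. Hence
$$R\cup\{y\}=\{z_1^0,\dots,z_M^0\}\ \text{ as multisets},\qquad 0\le y<z_M^0 .$$

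In types $A$ and $D$, it follows that $y+1$ already occurs in every row of $R$. But the two long moves for $s_2$ take $z_M$ to $y+1$, which is impossible.

In types $B$ and $C$, it follows that $y$ occurs in exactly one row of $R$. The moves for $s_1$ and those for $s_2$ both take $z_M$ to $y$. By condition (3) of Lemma 3.2 they put it in different rows, so one of the two is impossible.

Steps 3 and 4 prove (4.2). This completes the proofs of Proposition 4.1 and Theorem A. ∎

## 5. Smooth points of word maps

**Proposition 5.1.** *Let $w_1,w_2\ne1$. There are $p_0,r_0$ with the following property. If $p\ge p_0$, and either $r\ge r_0$ or $w_1=w_2$, then there is $x\in G(k)^d$ such that $w_1$ is smooth at $x$ and $w_1(x)^{-1}\in w_2(G(k))$.*

This implies Theorem B, and Theorem C for $r\ge r_0$. Indeed, $Z(O)\to Z(k)$ is onto, because $Z(k)$ has order prime to $p$ and the prime-to-$p$ part of $Z$ is étale. So Theorem A(1) covers the complement of $Z(O)G^1(O)$. Lemma 2.1(a) covers $G^1(O)$, and also provides the coset in Theorem B.

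Write $w=w_1$. If some generator has non-zero exponent sum in $w$, then $x=(1,\dots,1)$ works for all $p$ not dividing that sum. **So assume that $w\in[F,F]$.**

### Bounded rank, with $w_1=w_2$

Consider the open subset of $G^d$ on which $w$ is smooth and takes regular semisimple values. For each root system it is non-empty in characteristic zero by (T1), and hence in all large characteristics. There are finitely many root systems to consider, and every form splits over an extension of $k$ of degree at most $3$. So the Lang–Weil estimates apply uniformly, and give a $k$-point $x$ of this set for large $p$. Put $s=w(x)$.

The group $G_k$ is quasi-split. Let $\vartheta$ be the pinned automorphism given by the opposition involution of the Dynkin diagram. It commutes with all diagram automorphisms, so it is defined over $k$. It maps every semisimple element to a $G(\bar k)$-conjugate of its inverse. The centralizer of $s$ is connected, so by Lang's theorem $s^{-1}$ is $G(k)$-conjugate to $\vartheta(s)=w(\vartheta(x))$. Thus $s^{-1}\in w(G(k))$.

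It remains to treat large rank, for arbitrary $w_2\ne1$.

### A cocycle in dimension three

The Fox derivatives $\partial_i:\mathbb ZF\to\mathbb ZF$ are the linear maps with $\partial_ix_j=\delta_{ij}$ and $\partial_i(uv)=\partial_iu+u\,\partial_iv$ for $u,v\in F$. Let $f_i\in\mathbb ZF$ be obtained from $\partial_iw$ by inverting every group element. Since $w\in[F,F]$, the coefficients of $f_i$ sum to zero. The identity $w-1=\sum_i(\partial_iw)(x_i-1)$ gives
$$w^{-1}-1=\sum_i(x_i^{-1}-1)f_i.\tag{5.1}$$

Identify a $d$-tuple with a homomorphism $\rho$ from $F$, and let $F$ act on the Lie algebra through $\operatorname{Ad}\rho$. The differential of $w$ at $\rho$ is $(X_i)\mapsto\sum_i(\partial_iw)X_i$. Therefore
$$w\text{ is smooth at }\rho\iff\text{no non-zero }\xi\in\mathfrak g^*\text{ is killed by all the }f_i.\tag{5.2}$$

For $\rho:F\to\mathrm{SL}_3$, extended linearly to $\mathbb ZF$, define the matrices
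$$\Delta_{ij}(\rho)=\det(\rho(w)-1)\,\rho(\partial_jf_i)-\rho(f_i)\operatorname{adj}(\rho(w)-1)\,\rho(\partial_jw),$$
where adj is the adjugate. Let $\Omega\subseteq\mathrm{SL}_3^d$ be the open subscheme over $\mathbb Z$ on which $w$ is smooth, $\det(\rho(w)-1)\ne0$, and some $\Delta_{ij}\ne0$. It is stable under conjugation.

A *cocycle* for $\rho$ is a vector-valued map $\gamma$ on $F$ with $\gamma(uv)=\gamma(u)+\rho(u)\gamma(v)$. We extend cocycles linearly to $\mathbb ZF$.

**Lemma 5.2.** *The set $\Omega(\mathbb C)$ is non-empty. For every field $E$ and every $\rho\in\Omega(E)$, there is a cocycle $\gamma:F\to E^3$ with $\gamma(w)=0$ and $\gamma(f_i)\ne0$ for some $i$.*

*Proof.* By (T1), the first two conditions defining $\Omega$ hold on dense open subsets of $\mathrm{SL}_3(\mathbb C)^d$. So it is enough to find one point that satisfies the third.

By (T1) there is $\rho_0:F\to\mathrm{SL}_2(\mathbb C)$ at which $w$ is smooth and $\rho_0(w)$ is regular semisimple. Let $\rho=\operatorname{Ad}\rho_0$, acting on $\mathfrak{sl}_2(\mathbb C)=\mathbb C^3$. By smoothness, the images of the $\rho(\partial_jw)$ span $\mathbb C^3$. By (5.2) and the self-duality of $\mathfrak{sl}_2$, the kernels of the $\rho(f_i)$ intersect in zero. The matrix $\rho(w)-1$ has rank $2$, so its determinant is zero and its adjugate is not. Hence some $\Delta_{ij}(\rho)$ is non-zero.

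Now let $\rho\in\Omega(E)$. Choose $i,j$ and $v\in E^3$ with $\Delta_{ij}(\rho)v\ne0$, and put
$$\gamma(u)=\rho(\partial_ju)v-(\rho(u)-1)(\rho(w)-1)^{-1}\rho(\partial_jw)v\qquad(u\in F).$$
This is a cocycle with $\gamma(w)=0$. Since the coefficients of $f_i$ sum to zero,
$$\gamma(f_i)=\det(\rho(w)-1)^{-1}\Delta_{ij}(\rho)v\ne0.\qquad∎$$

**Lemma 5.3.** *There is $m_0$, depending only on $w,w_2$, such that the following holds for large $p$. Let $E=\mathbb F_{q^f}$ with $m_0\mid f$. Then there is $\rho\in\Omega(E)$ such that:*

* *$t=\rho(w)$ is a diagonal matrix $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$;*
* *$t^{-1}\in w_2(\mathrm{SL}_3(E))$;*
* *the $6f$ elements $\lambda_i^{\pm q^h}$, with $1\le i\le3$ and $0\le h<f$, are distinct.*

*Proof.* Let $S$ be the diagonal torus of $\mathrm{SL}_3$, and consider the scheme
$$\mathcal X=\{(\rho,\rho',t)\in\Omega\times\mathrm{SL}_3^d\times S:\ \rho(w)=t,\ \rho'(w_2)=t^{-1}\}.$$
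The sets $w(\Omega(\mathbb C))$ and $w_2(\mathrm{SL}_3(\mathbb C))^{-1}$ are dense, constructible and stable under conjugation. So each contains a dense open subset of $S(\mathbb C)$, and $\mathcal X_{\mathbb Q}\to S_{\mathbb Q}$ is dominant.

Hence, over some number field $K$, the scheme $\mathcal X$ contains a geometrically irreducible locally closed surface that is quasi-finite over $S$. Put $m_0=[K:\mathbb Q]!$, so that $E$ contains a residue field of $K$. Spread the surface out and apply the Lang–Weil estimates. For large $p$, the image of $\mathcal X(E)$ in $S(E)$ has at least $\delta'|E|^2$ points, where $\delta'>0$ depends only on the words.

The third condition fails only if $\lambda_i^{q^h}=\lambda_j^{\pm1}$ for some non-trivial choice of $i,j,h$ and sign. If $i\ne j$, this equation has at most $|E|$ solutions $t$. If $i=j$, we may assume that $h\le f/2$, and there are at most $(|E|^{1/2}+1)|E|$ solutions. In total $O(|E|^{3/2}\log|E|)$ points are excluded. This is less than $\delta'|E|^2$ for large $p$. ∎

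### The construction in large rank

Let $p$ be large, and in particular odd. The group $G(k)$ is special linear, special unitary, symplectic or spin. Let $V$ be its natural module. It is a vector space over $k'$, where $k'=\mathbb F_{q^2}$ in the unitary case and $k'=k$ otherwise. We choose a decomposition
$$V=V_+\oplus V_0\oplus V_-,\qquad\dim V_+=3m,$$
as follows.

* In the linear case, $V_-=0$, and $m$ is the largest multiple of $m_0$ with $3m<\dim V$.
* In the other cases, $m$ is the largest multiple of $m_0$ with $6m\le\dim V-2$. The spaces $V_\pm$ are totally isotropic and dual to each other, and $V_0=(V_+\oplus V_-)^\perp$.

Put $n_0=\dim V_0$, so that $1\le n_0\le6m_0+1$. Choose $r_0>8$ so large that $m\ge2n_0$ whenever $r\ge r_0$.

Let $E=k'(\theta)$ have degree $m$ over $k'$, and identify $V_+$ with $E^3$. Fix a $k'$-linear isomorphism $\eta$ from $V_0$ onto the span of $1,\theta,\dots,\theta^{n_0-1}$. Then
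$$e\in E,\quad e\,\eta(V_0)\subseteq\eta(V_0)\quad\Longrightarrow\quad e\in k'.\tag{5.3}$$
Indeed, such an $e$ is a polynomial in $\theta$ of degree less than $n_0$. So is $e\theta^{n_0-1}$, and since $m\ge 2n_0$ this forces $e$ to be constant.

There is a homomorphism $\iota:\mathrm{SL}_3(E)\to G(k)$ acting naturally on $V_+$, trivially on $V_0$ and dually on $V_-$. In the spin case it exists because $\operatorname{Res}_{E/k}\mathrm{SL}_3$ is simply connected. Let $U$ be the group of $k$-points of the unipotent radical of the stabilizer of $V_+$. On $V_+\oplus V_0$, the group $U$ induces all the matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.

Take $\rho$ and $t$ from Lemma 5.3, and $\gamma$ from Lemma 5.2. Define a cocycle $\beta:F\to\operatorname{Hom}_{k'}(V_0,V_+)$ by
$$\beta(u)v=\eta(v)\,\gamma(u).$$
By choosing the images of the generators, we obtain a homomorphism $\tilde\rho:F\to G(k)$ with
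$$\tilde\rho(u)\in U\iota(\rho(u)),\qquad\tilde\rho(u)|_{V_+\oplus V_0}=\begin{pmatrix}\rho(u)&\beta(u)\\0&1\end{pmatrix}\qquad(u\in F).$$
We show that $\tilde\rho$ is the required point.

**Its value.** By Lemma 5.3, the eigenvalues of $\iota(t)$ on $V_+\oplus V_-$ are distinct and different from $1$. So $\iota(t)$ has trivial centralizer in $U$. By counting, every element of $U\iota(t)$ is $U$-conjugate to $\iota(t)$. Hence $\tilde\rho(w)^{-1}$ is conjugate to $\iota(t^{-1})$, and it lies in $w_2(G(k))$.

Since $\beta(w)=0$, the fixed space of $\tilde\rho(w)$ is $V_0$. Thus $\tilde\rho(w)$ preserves a decomposition $V=V_+\oplus V_0\oplus V_-'$, and it has disjoint spectra on the three summands.

**Smoothness.** Let $\xi\in\mathfrak g^*$ be killed by all the $f_i$. Write $\xi(X)=\operatorname{tr}(XY)$ with $Y\in\operatorname{End}_{k'}V$, where $Y$ is skew-adjoint if $V$ carries a form. Such a $Y$ represents the zero functional exactly when it is scalar. So each $f_i\cdot Y$ is a scalar, where $F$ acts by conjugation through $\tilde\rho$. We must show that $Y$ is a scalar.

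By (5.1), $Y$ commutes with $\tilde\rho(w)$. It therefore preserves $V_+$, $V_0$ and $V_-'$. Let $Y_+$ and $Y_0$ be its first two blocks. The centralizer of $t$ in $\operatorname{End}_{k'}V_+$ is commutative and contains $E$, so $Y_+$ is $E$-linear. For $u\in F$ we have
$$(u\cdot Y)|_{V_+\oplus V_0}=\begin{pmatrix}u\cdot Y_+&\ \beta(u)Y_0-(u\cdot Y_+)\beta(u)\\0&Y_0\end{pmatrix}.$$
We now read off the three blocks of $f_i\cdot Y$ in turn.

* The lower right block is zero, because the coefficients of $f_i$ sum to zero. So the scalar $f_i\cdot Y$ is zero.
* The upper left block gives $f_i\cdot Y_+=0$ for all $i$. Since $w$ is smooth at $\rho$, criterion (5.2) for $\mathrm{SL}_3$ over $E$ shows that $Y_+$ is a scalar $e\in E$.
* The upper right block then gives $\big(\eta(Y_0v)-e\,\eta(v)\big)\gamma(f_i)=0$ for all $i$ and all $v\in V_0$. Some $\gamma(f_i)$ is non-zero, so (5.3) gives $e\in k'$ and $Y_0=e$.

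In the linear case this says that $Y=e$. In the other cases the scalar $e$ is skew-adjoint, because $V_0$ is non-zero and non-degenerate. So $Y-e$ is skew-adjoint and kills $V_+\oplus V_0$. Its image therefore lies in $(V_+\oplus V_0)^\perp=V_+$. Since it also preserves $V'_-$, it is zero.

Thus $\xi=0$, and $w$ is smooth at $\tilde\rho$ by (5.2). This proves Proposition 5.1. ∎

## 6. Two different words in split groups

It remains to prove Theorem C when $G$ is split of rank less than $r_0$ and $O$ is a complete discrete valuation ring. Only finitely many root systems occur, so we may take $p$ large in terms of the root system. In particular, $\mathfrak g$ is absolutely irreducible and its Killing form $(\ ,\ )$ is non-degenerate.

Let $T$ be a split maximal torus, with Lie algebra $\mathfrak t$ over $k$. Let $U^\pm$ be the unipotent radicals of two opposite Borel subgroups containing $T$.

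**Lemma 6.1.** *For large $p$, every non-zero $X\in\mathfrak g(k)$ has a $G(k)$-conjugate that is orthogonal to $\mathfrak t$ and commutes with no non-zero element of $\mathfrak t$.*

*Proof.* We use induction on the rank. Let $\alpha$ be an end node of the Dynkin diagram, and let $H_0\in\mathfrak t$ be its fundamental coweight. Let $L$ be the simple subgroup given by the other nodes, with Lie algebra $\mathfrak l$; in rank one, $L=1$. Then $L$ fixes $H_0$. For large $p$, we have $\mathfrak t=kH_0\oplus(\mathfrak t\cap\mathfrak l)$, and the form is non-degenerate on $\mathfrak l$.

Let $\mathcal O$ be the $G(\bar k)$-orbit of $X$. By irreducibility of $\mathfrak g$, the open set $\mathcal O^\circ=\{Y\in\mathcal O:(e_\alpha,Y)\ne0\}$ is non-empty. It is stable under $U_\alpha$, and
$$(H_0,\operatorname{Ad}u_\alpha(c)\,Y)=(H_0,Y)+c\,(e_\alpha,Y).$$
So $\mathcal V=\{Y\in\mathcal O^\circ:(H_0,Y)=0\}$ is a non-empty hypersurface, cut out by a function with non-zero differential. Taking $c=-(H_0,Y)/(e_\alpha,Y)$ defines a retraction $\mathcal O^\circ\to\mathcal V$.

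We claim that if $L\ne1$, then $\mathcal V$ is not orthogonal to $\mathfrak l$. Suppose that it is, and take $Y\in\mathcal V$. Every vector of $[\mathfrak g,Y]$ that is orthogonal to $H_0$ is tangent to $\mathcal V$, and hence is orthogonal to $\mathfrak l$. By invariance of the form, for each $B\in\mathfrak l$ there is a scalar $c(B)$ with $[B,Y]=c(B)[H_0,Y]$.

The elements $B-c(B)H_0$ therefore centralize $Y$. Their brackets span $[\mathfrak l,\mathfrak l]=\mathfrak l$, so $\mathfrak l$ centralizes $Y$. But if $\alpha'$ is the node adjacent to $\alpha$, then $h_{\alpha'}\in\mathfrak l$ acts non-trivially on the non-zero $(-\alpha)$-component of $Y$. This proves the claim.

Consider the $g\in G$ such that $\operatorname{Ad}(g)X$ lies in $\mathcal O^\circ$ and, if $L\ne1$, its retraction is not orthogonal to $\mathfrak l$. They form a non-empty open set whose complement is defined by equations of bounded degree. For large $p$ this set has a $k$-point. We obtain a $G(k)$-conjugate $Y$ of $X$ with
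$$(H_0,Y)=0,\qquad[H_0,Y]\ne0 .$$
This settles rank one. In higher rank, the orthogonal projection $Y_{\mathfrak l}$ is also non-zero.

Conjugation by $L(k)$ preserves these three conditions. So by induction we may assume that $Y_{\mathfrak l}$ is orthogonal to $\mathfrak t\cap\mathfrak l$ and commutes with no non-zero element of it. Then $Y\perp\mathfrak t$. If $cH_0+H'$ commutes with $Y$, where $H'\in\mathfrak t\cap\mathfrak l$, then projecting to $\mathfrak l$ gives $H'=0$. Hence also $c=0$. ∎

**Lemma 6.2.** *For large $p$, every $g\in G^1(O)$ is $G(O)$-conjugate to an element of $U^-(O)U^+(O)$.*

*Proof.* Let $G^j$ be the $j$-th congruence subgroup. A uniformizer identifies each $G^j/G^{j+1}$ with $\mathfrak g(k)$, and group commutators then induce the Lie bracket. We may assume that $g\in G^h\setminus G^{h+1}$, and that its image $X\in\mathfrak g(k)$ has the two properties in Lemma 6.1.

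Every $y\in G^1$ factors uniquely in $U^-TU^+$, with all three factors in $G^1$. Call the middle factor $d(y)$. Since $X\perp\mathfrak t$, we have $d(g)\in G^{h+1}$.

Suppose that $d(g)\in G^j$ with $j>h$. Conjugate $g$ by an element of $G^{j-h}$ with image $B\in\mathfrak g(k)$. This multiplies $g$ by an element of $G^j$ with image $[B,X]$, and it does not change $X$. Since $G^j/G^{j+1}$ is central in $G^1/G^{j+1}$, the image of $d(g)$ changes by the projection of $[B,X]$ to $\mathfrak t$.

The map $B\mapsto\operatorname{pr}_{\mathfrak t}[B,X]$ is onto, because its transpose $H\mapsto[X,H]$ is injective. So we can arrange that $d(g)\in G^{j+1}$. The product of the successive conjugating elements converges, and in the limit $d(g)=1$. ∎

**Lemma 6.3.** *Fix $h\ge1$. There is $\epsilon=\pm1$ such that, for large $p$, some $\lambda\in O^\times$ satisfies $\lambda^{2j}-1\in O^\times$ for $1\le j\le h$, and*
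$$\operatorname{diag}(\lambda,\lambda^{-1})\in w_1(\mathrm{SL}_2(O)),\qquad\epsilon\operatorname{diag}(\lambda^{-1},\lambda)\in w_2(\mathrm{SL}_2(O)).$$

*Proof.* We may assume that the words are cyclically reduced. Substitute the products of elementary matrices
$$x_i=E_{12}(y^{2i-1})\,E_{21}(y)\,E_{12}(y^{2i})\in\mathrm{SL}_2(\mathbb Z[y]).$$
The value of a cyclically reduced word is then conjugate to a product $\prod_jE_{12}(a_j)E_{21}(b_j)$. Here $b_j=\pm y$, and each $a_j$ is a signed sum of two distinct positive powers of $y$.

The trace of this product has degree at most one in each $a_j$ and each $b_j$, and the monomial $\prod_ja_jb_j$ has coefficient $1$. So the trace of $w_i$ is a polynomial $P_i(y)$ of some degree $n_i\ge1$, with leading coefficient $\epsilon_i=\pm1$.

By Hensel's lemma there are $y_1,y_2$ in the Laurent series field $\mathbb Q((\zeta))$ with
$$\epsilon_iP_i(y_i)=\zeta^{-n_1n_2}+\zeta^{n_1n_2}.$$
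Put $\lambda=\epsilon_1\zeta^{n_1n_2}$ and $\epsilon=\epsilon_1\epsilon_2$. Then
$$P_1(y_1)=\lambda+\lambda^{-1}=\epsilon P_2(y_2).\tag{6.1}$$

The field $\mathbb Q(y_1,y_2,\lambda)$ has transcendence degree one. Since it lies in $\mathbb Q((\zeta))$, the field $\mathbb Q$ is algebraically closed in it. It is therefore the function field of a smooth geometrically irreducible affine curve over $\mathbb Q$. Shrink the curve so that $y_1,y_2$ are regular on it, and so that $\lambda$ and the $\lambda^{2j}-1$ for $1\le j\le h$ are units.

For large $p$, Weil's bound and Hensel's lemma give an $O$-point of a model of this curve. So (6.1) has a solution in $O$ with the required units. Finally, if $\lambda^2-1$ is a unit, then a matrix in $\mathrm{SL}_2(O)$ with trace $\lambda+\lambda^{-1}$ is $\mathrm{SL}_2(O)$-conjugate to both $\operatorname{diag}(\lambda,\lambda^{-1})$ and its inverse. ∎

**End of the proof of Theorem C.** Apply Lemma 6.3 with $h$ the largest height of a root. The principal homomorphism $\varphi:\mathrm{SL}_2\to G$ is defined over $\mathbb Q$, and hence over $O$ for large $p$. The element $t=\varphi(\operatorname{diag}(\lambda,\lambda^{-1}))$ lies in $T(O)$ and satisfies $\alpha(t)=\lambda^{2\operatorname{ht}\alpha}$ for every root $\alpha$. The element $z=\varphi(\epsilon I)$ is central. By Lemma 6.3,
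$$t\in w_1(G(O)),\qquad zt^{-1}\in w_2(G(O)).$$

Every $\alpha(t)-1$ is a unit. By induction on the height of roots, every element of $U^-(O)t$ is conjugate to $t$, and every element of $zt^{-1}U^+(O)$ is conjugate to $zt^{-1}$. So for all $u^\pm\in U^\pm(O)$,
$$zu^-u^+=(u^-t)(zt^{-1}u^+)\in w_1(G(O))\,w_2(G(O)).$$
By Lemma 6.2, this product set contains $zG^1(O)$. By Theorem A(1), it contains the complement of $Z(O)G^1(O)$. It therefore maps onto $\Gamma$. ∎
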